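\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\vC}{\check{C}}
\newcommand{\vH}{\check{H}}
\newcommand{\id}{\mathsf{id}}
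\newcommand{\Infl}{\operatorname{\mathsf{Infl}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\CMon}{\operatorname{CMon}}
\newcommand{\colim}{\operatorname*{colim}}

\title{A short proof of the structure theorem\\ for derived Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

For a finite group $G$, Kaledin \cite{K1} constructed a homological
counterpart of the $G$-equivariant stable homotopy category, the
category $\DM(G)$ of derived Mackey functors. Its objects are
homotopy coherent additive functors $M$ from spans of finite
$G$-sets to complexes. Given a subgroup $H \subset G$, write $W_H =
N_H/H$, and let $\DM_H(G)$ consist of those $M$ for which $M(G/K)=0$
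unless $K$ contains a conjugate of $H$. The main result of \cite{K1}
describes how $\DM(G)$ is assembled from representations of the
groups $W_H$.
\begin{enumerate}
\item The subcategory $\DM_H(G)$ is admissible. Geometric fixed
  points identify its quotient by the subcategories $\DM_K(G)$, $K
  \supsetneq H$, with the derived category $\D(W_H,\Z)$.
\item If $N \subset G$ is normal, inflation is an equivalence
  $\DM(G/N) \cong \DM_N(G)$.
\item The gluing functors between the pieces $\D(W_H,\Z)$ are given
  by generalized Tate cohomology.
\item Taken together, the geometric fixed points identify $\DM(G)$
  with the derived category of comodules over a coalgebra graded by
  the orbit category, whose components are complexes computing this
  Tate cohomology.
\end{enumerate}
We give a short proof of all four statements, over any ring and for
any category ``of Galois type'' in place of the orbit category, as in
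\cite{K1}.

Statement (iv) needs a correction. In \cite[Theorem 6.17]{K1} it is
formulated for $A_\infty$-comodules over an $A_\infty$-coalgebra,
and with the definitions given there it fails for $G=\Z/p\Z$; see
Remark~\ref{false}. We prove it for strict comodules over a strict
DG coalgebra. This is the form in which the case of $\Z/p\Z$ is
presented in the survey \cite{K3}.

\medskip

The original proof goes through wreath products of $2$-categories, a
Waldhausen-type construction and several $A_\infty$-models. It was
streamlined in \cite{K2}, still within the Waldhausen-type
formalism. Glasman \cite{Gl} proved analogs of (i) and (ii) and a
comonadic version of (iv) for spectral Mackey functors; his key
lemma takes a technical appendix on the span category. Finally,
Patchkoria, Sanders and Wimmer \cite{PSW} and Ayala, Mazel-Gee and
Rozenblyum \cite{AMR} identify $\DM(G)$ with the $\Z$-linearization
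of $G$-spectra. One can then import (i)--(iii) from equivariant
stable homotopy theory, and the gluing functors are computed this way
in \cite{AMR}.

Our argument needs none of this. It rests on one formula: geometric
fixed points are the cone of the transfers from smaller orbits. We
check the formula on free Mackey functors, where it only says that a
span with connected apex has either an invertible or a non-invertible
right leg. Statements (i) and (ii) follow at once. Writing the cone as
a \v{C}ech complex gives (iii). With a suitable choice of the cover,
the same \v{C}ech complexes are free associative algebras that form a
strict coalgebra, and this gives (iv).

The formula itself is old. It is the isotropy separation sequence of
\cite{LMS}, and appears as \cite[Proposition 6.5]{K1}; a \v{C}ech
version is in \cite{K2}, \cite{K3}. Our description of free Mackey
functors is the tom Dieck splitting, in a form anticipated in
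\cite[Remark 3.9]{K1} and proved for spectra in \cite[Proposition
3.2.11]{Mc}. The use of cofree comodules in the last step is taken
from \cite{K1}, as is the idea that spans without automorphisms can
be handled strictly. What we add is the direct deduction, the
coalgebra of Subsection~\ref{coa.subs}, and the class of spans of
Subsection~\ref{rigid.subs}; we have not seen the latter two
elsewhere.

\medskip

Section~\ref{pre.sec} fixes the setting. Statements (i) and (ii) are
proved in Section~\ref{fix.sec}, (iii) in Section~\ref{tate.sec},
and (iv) in Section~\ref{como.sec}. For completeness,
Section~\ref{top.sec} recovers the tensor structure and the homology
functor on finite $G$-spectra.

\section{Preliminaries.}\label{pre.sec}

We use the basic theory of $\infty$-categories \cite{HTT},
\cite{HA}, and write $\Hom$ for maps in homotopy categories. Fix a
ring $R$. We denote by $\D(R)$ its derived $\infty$-category, by
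$\D(W,R)$ that of $R$-modules with a right action of a finite group
$W$, and by $R[K] \in \D(R)$ the chains on a space $K$. Tensor
products are over $\Z$.

\subsection{Categories of Galois type.}

Let $\C$ be a small skeletal category, and let $\F$ be the category
of finite coproducts of representable presheaves on $\C$. As in
\cite{K1}, we assume that $\C$ is {\em of Galois type}: its
$\Hom$-sets are finite, all its maps are epimorphisms, and $\F$ has
fibered products. These are then computed pointwise. The main example
is the orbit category $O_G$, for which $\F$ is the category of finite
$G$-sets and $X(G/H)=X^H$.

A split monomorphism in $\C$ is invertible, being an epimorphism.
Precomposition with an endomorphism of $c$ is injective on the finite
set $\C(c,c)$, so every endomorphism is a split monomorphism. Thus
$W_c=\C(c,c)$ is a group, and we obtain a partial order on objects by
setting $z \geq c$ if there is a map $z \to c$. Such a map is
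invertible exactly when $z=c$. A set $U$ of objects is {\em closed}
if $z \in U$ and $z \geq c$ imply $c \in U$.

\subsection{Derived Mackey functors.}

Let $\Q$ be the $(2,1)$-category of spans $X \gets Z \to Y$ in $\F$.
It is semiadditive, with direct sums given by disjoint unions
\cite[Proposition 4.3]{B}. We set
$$
\DM = \DM(\C) = \Fun^\oplus(\Q,\D(R)),
$$
the category of functors preserving finite sums, and $\DM(G) =
\DM(O_G)$. This is the category of \cite[Definitions 3.2, 3.3]{K1},
where functors to $\D(R)$ are modelled by $A_\infty$-functors on the
chain complexes of the groupoids $\Q(X,Y)$. It is stable and
presentable, with pointwise limits and colimits. A map $f$ in $\F$
acts on $M \in \DM$ by a restriction $f^*$ and a transfer $f_*$, and
$w \in W_c$ acts on $M(c)$ by $w^*=(w^{-1})_*$.

For closed $U$, let $\DM_U$ consist of the functors that vanish at
all $c \notin U$. Let $\DM_{fs}$ be the union of $\DM_U$ over finite
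closed $U$.

\subsection{Free functors.}

We will need the following for two different categories $\A$.

\begin{lemma}\label{free}
Let $\A$ be a small semiadditive $\infty$-category. For each $X \in
\A$, there is $P_X \in \Fun^\oplus(\A,\D(R))$ with $\Map(P_X,M) \cong
\Omega^\infty M(X)$. These objects generate under colimits and
shifts. If the $E_\infty$-monoid $\A(X,Y)$ is free on a subspace $K$,
then $P_X(Y) \cong R[K]$.
\end{lemma}

\begin{proof}
Let $L$ be left adjoint to the functor $\Omega^\infty$ from $\D(R)$
to the category $\CMon$ of $E_\infty$-monoids. It preserves finite
sums, so $P_X = L\A(X,-)$ is additive. Product-preserving functors
from a semiadditive category to $\CMon$ are the same as
product-preserving functors to spaces \cite[Corollary 2.5]{GGN}, so
the Yoneda lemma computes $\Map(P_X,M)$. The $P_X$ generate because
evaluations preserve colimits and are jointly conservative. Finally,
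$L$ composed with the free monoid functor is left adjoint to
$\Omega^\infty$ with values in spaces, so it is $R[-]$.
\end{proof}

A span is uniquely a disjoint union of {\em connected} ones, those
with apex in $\C$. So $\Q(X,Y)$ is free on the groupoid of connected
spans, and
\begin{equation}\label{PX}
P_X(Y) \cong \bigoplus_{z \in \C} R[X(z) \times Y(z)]_{hW_z}.
\end{equation}
This is natural for transfers in $Y$, since they preserve connected
spans.

\section{Fixed points and supports.}\label{fix.sec}

\subsection{The formula.}

For $c \in \C$, let $\omega^c(X)=\Z[X(c)]$. This is an ordinary Mackey
functor with an action of $W_c$: a span acts by the matrix that counts
the fibers of $Z(c) \to X(c) \times Y(c)$. Define
$\Infl^c:\D(W_c,R) \to \DM$ by
$$
\Infl^c(V)(X) = (\omega^c(X) \otimes V)^{hW_c} =
\RHom_{R[W_c]}(R[X(c)],V).
$$
If $V$ is $h$-injective, this is the complex of ordinary Mackey
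functors $(\omega^c \otimes V)^{W_c}$. Its value at $c$ is $V$, and
its value at $z$ is $0$ unless $c \geq z$. The {\em geometric fixed
points functor} $\Phi^c$ is the left adjoint of $\Infl^c$. By
adjunction, $\Phi^c P_X = R[X(c)]$.

For $M \in \DM$ and any presheaf of spaces $Y$ on $\C$, put $M(Y) =
\colim_{z \to Y}M(z)$, the colimit over transfers. This preserves
colimits in $Y$ and agrees with $M$ on $\F$. Let $\partial c \subset
c$ be the subpresheaf of non-invertible maps, and set
$$
\varphi^c M = \Cone\bigl(M(\partial c) \to M(c)\bigr) \in \D(W_c,R).
$$
If $M(z)=0$ for all $z > c$, then $\varphi^cM=M(c)$. In particular,
$\varphi^c\Infl^cV=V$, and the unit of the adjunction gives a map
$$
\alpha_M:\varphi^c M \to \varphi^c\Infl^c\Phi^cM = \Phi^cM.
$$

\begin{prop}\label{key}
The map $\alpha_M$ is invertible. Equivalently, for any $V$, the
functor $\varphi^c$ induces a bijection
$$
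\Hom(M,\Infl^cV) \cong \Hom(\varphi^cM,V).
$$
\end{prop}

\begin{proof}
The displayed map is the adjunction bijection followed by composition
with $\alpha_M$, so the two claims are equivalent. Both $\varphi^c$
and $\Phi^c$ preserve colimits, so we may take $M=P_X$. The two sides
of \eqref{PX} preserve colimits in $Y$, so the formula holds for all
presheaves $Y$. Now $\partial c(z)=\C(z,c)$ for $z \neq c$, while
$\partial c(c)$ is empty. Only the summand $z=c$ survives in the
cone:
$$
\varphi^cP_X = R[X(c) \times W_c]_{hW_c} = R[X(c)].
$$
Here $x \in X(c)$ stands for the span $X \gets c = c$, which is the
restriction $x^*$ of the identity span of $X$. The unit sends the
identity span to the tautological function $X(c) \to R[X(c)]$, so
$\alpha_M$ sends $x$ to $x$.
\end{proof}

\begin{corr}\label{top}
If $M(z)=0$ for all $z > c$, then $\Phi^cM \cong M(c)$. The functor
$\Infl^c$ is fully faithful.\qed
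\end{corr}

\subsection{The filtration.}

Let $U$ be closed, and let $\C_U \subset \C$ be the corresponding
full subcategory. Restricting a presheaf $X \in \F$ to $\C_U$ deletes
its components outside $U$, and this preserves sums and fibered
products. So $\C_U$ is of Galois type, and composition with the
induced functor on spans gives the {\em inflation}
$\Infl^U:\DM(\C_U) \to \DM_U$.

\begin{theorem}\label{filt}
The subcategory $\DM_U \subset \DM$ is admissible. If $U$ is finite,
then the following hold.
\begin{enumerate}
\item For maximal $c \in U$, the functor $\Phi^c$ induces an
  equivalence
$$
\DM_U/\DM_{U \setminus \{c\}} \cong \D(W_c,R).
$$
\item As a triangulated category, $\DM_U$ is generated by the objects
  $\Infl^cV$ with $c \in U$ and $V \in \D(W_c,R)$.
\item Inflation is an equivalence $\DM(\C_U) \cong \DM_U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The category $\DM_U$ is the kernel of the evaluation functor $\DM \to
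\prod_{c \notin U}\D(R)$, which preserves limits and colimits. So it
is presentable, and its embedding has both adjoints by the adjoint
functor theorem.

Let $c \in U$ be maximal. By Corollary~\ref{top}, $\Phi^c$ on $\DM_U$
is evaluation at $c$, so its kernel is $\DM_{U \setminus \{c\}}$. Its
right adjoint $\Infl^c$ lands in $\DM_U$ and is fully faithful. This
proves (i). The cone of $M \to \Infl^c\Phi^cM$ lies in the kernel,
and (ii) follows by induction on $U$.

For $c \in U$, the functor $\Infl^U$ commutes with $\Infl^c$ and with
$\varphi^c$, since $(\Infl^UM)(Y)=M(Y|_{\C_U})$. By
Proposition~\ref{key}, it is therefore bijective on maps into the
objects $\Infl^cV$. By (ii), these generate both its source and its
target. The five lemma shows that it is fully faithful, and it is
then essentially surjective.
\end{proof}

For $\C=O_G$ and $U=\{c \mid c \leq G/H\}$, we have $\DM_U=\DM_H(G)$.
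By (ii), $\DM_{U \setminus \{G/H\}}$ is generated by the categories
$\DM_K(G)$, $K \supsetneq H$. If $H$ is normal, then $\C_U=O_{G/H}$.
This gives statements (i) and (ii) of the Introduction.

\section{Tate cohomology.}\label{tate.sec}

\subsection{A \v{C}ech complex.}

Any cover of $\partial c$ would serve to compute the gluing functors
$\Phi^c\Infl^d$. We choose one that will also work in
Section~\ref{como.sec}.

Let $\Omega$ be the presheaf whose points over $z$ are composable
pairs of maps
$$
a = (y,\lambda), \qquad z \xrightarrow{\ y\ } d
\xrightarrow{\ \lambda\ } b.
$$
For $f:z \to c$, say that a map out of $z$ {\em factors through} $f$
if it has the form $hf$; such an $h$ is unique. Put
$$
A(f) = \{(y,\lambda) \in \Omega(z) \mid \lambda y \text{ factors
through } f, \text{ and } y \text{ does not}\}.
$$
Since all maps are epimorphisms, whether a map factors through $f$
does not change when both are precomposed with the same map. Hence the
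pairs $(f,a)$ with $a \in A(f)$ form a subpresheaf $S_c \subset c
\times \Omega$.

\begin{lemma}\label{cover}
The presheaf $S_c$ is a coproduct of representables, and its image in
$c$ is $\partial c$.
\end{lemma}

\begin{proof}
The pairs $(f,a)$ such that $\lambda y$ factors through $f$ form the
coproduct of the presheaves $c \times_b d$ over all diagrams $c \to b
\gets d$. By the remark above, $S_c$ is a union of its components. The
set $A(f)$ is empty if $f$ is invertible, and contains $(\id_z,f)$
otherwise.
\end{proof}

Let $S_c^n$, $n \geq 0$, be the fibered powers of $S_c$ over $c$. They
are coproducts of representables, and $S_c^n(z) = \coprod_{f:z \to c}
A(f)^n$. The \v{C}ech nerve of $S_c \to \partial c$ has colimit
$\partial c$. Therefore for a complex $N$ of ordinary Mackey functors,
$\varphi^cN$ is the total complex
\begin{equation}\label{cech}
\vC^c(N) = \bigoplus_{n \geq 0}N(S_c^n)[n],
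\end{equation}
where the differential in $n$ is the alternating sum of transfers
along the faces, and $N(S_c^n)$ is the sum of the values of $N$ at the
components.

For a set $A$, let $T(A)$ be the free associative ring on $A$, with
letters in homological degree $1$ and the derivation $\partial a=1$ as
the differential. Write $T(f)=T(A(f))$. Then
$\vC^c(\omega^d)=\bigoplus_{f:d \to c}T(f)$. Invariants of a finite
group commute with direct sums, so for $h$-injective $V$,
Proposition~\ref{key} gives
\begin{equation}\label{glue}
\Phi^c\Infl^dV \cong \Bigl(\bigoplus_{f:d \to c}T(f) \otimes
V\Bigr)^{W_d}.
\end{equation}
The group $W_c$ acts on the right-hand side through composition with
$f$.

\subsection{The gluing functors.}

Let $\Gamma$ be a finite group with a family of subgroups $\{H_i\}$,
and let $\T \subset \D^b(\Gamma,\Z)$ be the thick subcategory generated
by objects induced from the $H_i$. Generalized Tate cohomology is
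defined in \cite[Definition 7.2]{K1} as
$$
\vH^\bullet(\Gamma,\{H_i\},V) = \colim_{\Z \to B}H^\bullet(\Gamma,B
\otimes V).
$$
The colimit is over maps in $\D^b(\Gamma,\Z)$ with cone in $\T$, where
$B$ is a bounded complex of finitely generated modules.

\begin{lemma}\label{tate}
Let $A$ be a $\Gamma$-set whose stabilizers are the groups $H_i$. For
$h$-injective $V$, the cohomology of $(T(A) \otimes V)^\Gamma$ is
$\vH^\bullet(\Gamma,\{H_i\},V)$.
\end{lemma}

\begin{proof}
The complex $T(A)$ is the directed union of the subcomplexes
$B=T(A_0)_{\leq l}$, with $A_0 \subset A$ finite and invariant. Each
$B \otimes V$ is $h$-injective, so the cohomology in question is
$\colim_B H^\bullet(\Gamma,B \otimes V)$. The stabilizer of a
non-empty word lies in some $H_i$, so $B/\Z \in \T$. It remains to see
that the maps $\Z \to B$ are cofinal.

Left multiplication by $a \in A_0$ is a null-homotopy of the embedding
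$T(A_0)_{\leq l} \to T(A_0)_{\leq l+1}$, equivariant for the
stabilizer of $a$. Hence $\colim_B\Hom(K,B)=0$ for induced $K$, and
thus for all $K \in \T$. So if $\Z \to B'$ has cone in $\T$, then
$\colim_B\Hom(B',B) \to \colim_B\Hom(\Z,B)$ is bijective. That is, a
map $B' \to B$ under $\Z$ exists for large $B$, and any two agree
after enlarging $B$.
\end{proof}

For $f:d \to c$, let $\Aut(f) \subset W_d$ be its stabilizer. For a
factorization $\beta=[d \to z \to c]$ of $f$ with $z \neq c$, let
$\Aut(\beta) \subset \Aut(f)$ be the stabilizer of the map $d \to z$.

\begin{theorem}\label{gluing}
For any $c,d \in \C$ and $V \in \D(W_d,R)$, we have
$$
H^\bullet(\Phi^c\Infl^dV) \cong \bigoplus_{f \in \C(d,c)/W_d}
\vH^\bullet(\Aut(f),\{\Aut(\beta)\},V).
$$
\end{theorem}

\begin{proof}
Split \eqref{glue} into $W_d$-orbits and apply Lemma~\ref{tate}. We
only have to identify the stabilizers in $A(f)$. A letter $a \in A(f)$
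is a map from $d$ to a component $z \neq c$ of $S_c$, so it has the
same stabilizer as the factorization $d \to z \to c$. Conversely, each
$\beta$ is itself a letter in $A(f)$, since there is no map $c \to z$.
\end{proof}

In \cite[Corollary 7.10]{K1} the sum is written over all $f$; the case
$c=d$ shows that one has to sum over orbits. For the projection $f:G/H
\to G/K$, the groups $\Aut(\beta)$ are $N_L(H)/H$ with $H \subset L
\subsetneq K$. If $H$ is not normal in $K$, they include $\Aut(f)$,
and the summand vanishes. If it is normal, we get the Tate cohomology
of $K/H$ relative to all its proper subgroups.

\section{The comodule description.}\label{como.sec}

\subsection{The coalgebra.}\label{coa.subs}

Take maps $g:c'' \to c'$, $f:c' \to c$ and a letter $a=(y,\lambda) \in
A(fg)$. If $y=y'g$, then $a'=(y',\lambda)$ lies in $A(f)$. If $y$ does
not factor through $g$, then $a$ lies in $A(g)$. Define a map of DG
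rings
$$
\Delta_{f,g}:T(fg) \to T(f) \otimes T(g)
$$
by sending $a$ to $a' \otimes 1$ in the first case and to $1 \otimes
a$ in the second. These maps are strictly coassociative. Indeed, both
composites send a letter of $A(fgh)$ to the same letter, placed in the
first factor if $y$ factors through $gh$, in the second if it only
factors through $h$, and in the third otherwise. For invertible $f$,
we have $T(f)=\Z$, and this gives a counit.

\begin{defn}
A {\em $T$-comodule} $E$ consists of complexes of $R$-modules $E(c)$,
$c \in \C$, and chain maps $\rho_f:E(c) \to T(f) \otimes E(c')$ for all
$f:c' \to c$, such that
$$
\rho_{\id}=\id, \qquad (1 \otimes \rho_g)\rho_f = (\Delta_{f,g}
\otimes 1)\rho_{fg}.
$$
The category $\DT$ is the quotient of the homotopy category of
comodules and strict morphisms by the acyclic comodules (formed in a
larger universe if necessary). The subcategory $\DT_U$ is given by the
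condition that $E(c)$ is acyclic for $c \notin U$, and $\DT_{fs}$ is the
union of $\DT_U$ over finite closed $U$.
\end{defn}

Note that $W_c$ acts on $E(c)$ by the maps $\rho_w$. The complexes
$T^d(c)=\bigoplus_{f:d \to c}T(f)$ with the coaction given by $\Delta$
form a comodule $T^d$, on which $W_d$ acts. For a complex $V$ of
$R[W_d]$-modules, put $I^dV=(T^d \otimes V)^{W_d}$. Then $I^dV(d)=V$,
and $I^dV(c)=0$ unless $d \geq c$.

\begin{lemma}\label{cofree}
For $h$-injective $V$, evaluation at $d$ gives a bijection
$$
\Hom_{\DT}(E,I^dV) \cong \Hom_{\D(W_d,R)}(E(d),V).
$$
For finite closed $U$, these objects $I^dV$, $d \in U$, generate the
triangulated category $\DT_U$.
\end{lemma}

\begin{proof}
Evaluation is already an isomorphism on complexes of strict morphisms.
Its inverse sends $u:E(d) \to V$ to the map with components $(1 \otimes
u)\rho_f$; the comodule identity says that this map is $W_d$-invariant
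and commutes with the coaction. So $I^dV$ is right orthogonal to
acyclic comodules, and the first claim follows. If $E \in \DT_U$, $d
\in U$ is maximal and $E(d) \to V$ is an $h$-injective resolution, then
the cone of $E \to I^dV$ lies in $\DT_{U \setminus \{d\}}$. Now use
induction.
\end{proof}

\subsection{Rigid spans.}\label{rigid.subs}

We would like to apply \eqref{cech} to a derived Mackey functor and
obtain a strict comodule. This is possible because all the spans that
occur belong to a class with no automorphisms.

A {\em cell} is an object $e \in \C$ with a monomorphism $e \to c \times
\Omega^n$ for some $c$ and $n \geq 0$. We write its points as
$(t,a_1,\dots,a_n)$. The components of $S_c^n$ are cells. A connected
span $e \gets z \to e'$ between cells $e \subset c \times \Omega^n$ and
$e' \subset c' \times \Omega^{n'}$ is {\em rigid} if $z \to e \times e'$
is a monomorphism, and the equations
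$$
t = ft', \qquad a'_j = a_{\iota(j)}
$$
hold on $z$ for some $f:c' \to c$ and $\iota:\{1,\dots,n'\} \to
\{1,\dots,n\}$.

Identity spans are rigid. So are the components of a composite $e \gets
z \times_{e'} z' \to e''$ of rigid spans. Indeed, the equations compose,
and the intermediate point of $e'$ is determined by the two ends: $t'$
is read off from $e''$, and the $a'_j$ from $e$.

We thus have a semiadditive $(2,1)$-category $\Q'$ of finite disjoint
unions of cells and spans with rigid components, and an additive functor
$\Q' \to \Q$. We also have a $\Z$-linear category $J$ of cells, where
$J(e,e')$ is free on the isomorphism classes of rigid spans. Let
$\D(J,R)$ be the derived category of {\em $J$-modules}, that is, of
additive functors from $J$ to $R$-modules.

\begin{lemma}\label{strict}
The natural functor $\D(J,R) \to \Fun^\oplus(\Q',\D(R))$ is an
equivalence.
\end{lemma}

\begin{proof}
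The functor commutes with evaluation at cells, hence with colimits.
Rigid spans have no automorphisms, so $\Q'(e,e')$ is free on the {\em
set} of their isomorphism classes. By Lemma~\ref{free}, the functor
sends $R \otimes J(e,-)$ to $P_e$. On both sides, these objects
corepresent evaluation at $e$ and generate under colimits and shifts.
\end{proof}

The faces of $S_c^n$ give rigid spans, so \eqref{cech} makes sense for
a complex $N$ of $J$-modules. Let us define a coaction on it. Given
$f:c' \to c$, the two cases in the definition of $\Delta$ split $S_c
\times_c c'$ into $A(f) \times c'$ and a subpresheaf $S' \subset S_{c'}$.
Taking fibered powers over $c'$, we get
$$
S_c^n \times_c c' = \coprod_{I \subset \{1,\dots,n\}}\ \coprod_{u \in
A(f)^I}(S')^{n-|I|}.
$$
The piece labelled by $(I,u)$ is a span $\sigma_{I,u}$ from $S_c^n$ to
$S_{c'}^{n-|I|}$, and its components are rigid. Put
$$
\rho_f = \sum_{I,u}\varepsilon(I)\,u \otimes N(\sigma_{I,u})\ :\
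\vC^c(N) \to T(f) \otimes \vC^{c'}(N),
$$
where $u$ is read as a word and $\varepsilon(I)$ is the sign of the
shuffle that moves $I$ to the front. On each cell $e$ the sum is finite,
because $e \times_c c'$ lies in $\F$.

\begin{lemma}\label{comod}
These maps make $\vC^\bullet(N)$ a $T$-comodule, and
$\vC^\bullet(\omega^z)=T^z$.
\end{lemma}

\begin{proof}
On $\omega^z$, the map $\rho_f$ sends a point $(t,a_1,\dots,a_n) \in
S_c^n(z)$ to the sum of $\Delta_{f,g}(a_1 \cdots a_n)$ over all $g$ with
$fg=t$. This is the coaction on $T^z$.

In general, we need the $\rho_f$ to commute with the differential and to
satisfy the comodule identities. Taken coefficient by coefficient, these
conditions say that certain elements of the groups $J(e,e')$ vanish. We
have just seen that these elements act by $0$ on every $\omega^z$. But a
non-zero element acts non-trivially on some $\omega^z$, by Burnside's
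argument with marks. Namely, take $z$ minimal among the apexes of the
spans that occur in it. Only the spans with apex $z$ then act
non-trivially, and their matrices are supported on distinct
$W_z$-orbits in $e(z) \times e'(z)$.
\end{proof}

\subsection{The comparison theorem.}

The functor $\vC^\bullet$ preserves acyclic complexes. So by
Lemma~\ref{strict}, we obtain a triangulated functor
$$
\Phi^\bullet:\DM \longrightarrow \Fun^\oplus(\Q',\D(R)) \cong \D(J,R)
\xrightarrow{\ \vC^\bullet\ } \DT.
$$

\begin{theorem}\label{main}
We have $\Phi^\bullet(M)(c) \cong \Phi^cM$ in $\D(W_c,R)$, and
$\Phi^\bullet$ induces an equivalence $\DM_{fs} \cong \DT_{fs}$.
\end{theorem}

\begin{proof}
For $h$-injective $V$, the object $\Infl^cV$ is represented by the strict
complex $(\omega^c \otimes V)^{W_c}$. So Lemma~\ref{comod} gives
$\Phi^\bullet\Infl^cV=I^cV$, and the unit of the adjunction induces a map
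$\Phi^\bullet(M)(c) \to \Phi^cM$ in $\D(W_c,R)$. The total complex of a
semi-simplicial complex is its homotopy colimit, so after we forget the
action, this map is $\alpha_M$. It is invertible by
Proposition~\ref{key}. Therefore the composite
$$
\Hom(M,\Infl^cV) \to \Hom_{\DT}(\Phi^\bullet M,I^cV) \to
\Hom(\Phi^\bullet(M)(c),V)
$$
is bijective. The second map is bijective by Lemma~\ref{cofree}, hence so
is the first. For finite closed $U$, the objects $\Infl^cV$, $c \in U$,
generate $\DM_U$ by Theorem~\ref{filt}, and their images generate $\DT_U$
by Lemma~\ref{cofree}. So $\Phi^\bullet:\DM_U \to \DT_U$ is an
equivalence, and we take the union over $U$.
\end{proof}

\begin{remark}\label{false}
Strictness cannot be dropped. In \cite[Subsection 1.5.3]{K1}, morphisms
of $A_\infty$-comodules over an $A_\infty$-coalgebra $\mathsf{T}$ are
computed by the complex $\prod_n\Hom(E,\mathsf{T}^{\otimes n} \otimes
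E')$. Take $G=\Z/p\Z$, $R=\Z$, the coalgebra of \cite[Theorem 6.17]{K1},
and the map $f:G/\{e\} \to G/G$. The complex $\mathsf{T}(f)$ is acyclic,
free and bounded below, hence contractible.

Let $E$ be concentrated at $G/G$ and $E'$ at $G/\{e\}$. Every term of the
product has $\mathsf{T}(f)$ as a tensor factor. So the filtration by $n$
is complete with contractible quotients, and the product is acyclic. The
complex of maps from $E'$ to $E$ is zero. Every comodule is an extension
of such an $E$ by such an $E'$, so the homotopy category and its derived
quotient split as products of two categories.

Both geometric fixed points of $P_{G/G}$ are $\Z$, so its image has a
non-trivial idempotent endomorphism. But the endomorphism ring of
$P_{G/G}$ is the Burnside ring $\Z[x]/(x^2-px)$, which has no such
idempotents. Thus the comparison functor, taken literally, is not fully
faithful. The proof in \cite{K1} uses strict invariants, as in
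\eqref{glue}, and these describe the cofree objects only for strict
comodules.
\end{remark}

\section{Relation to stable homotopy.}\label{top.sec}

Let $\C=O_G$ and $R=\Z$. The remaining assertions in the Introduction to
\cite{K1} follow by a standard argument; see \cite{PSW}, \cite{AMR} for
stronger results.

The product of $G$-sets is a biadditive symmetric monoidal structure on
$\Q$. Day convolution \cite[Section 4.8.1]{HA} extends it to a tensor
product on $\DM(G)$ with $P_X \otimes P_Y=P_{X \times Y}$. Any additive
tensor functor from $\Q^{op}$ to $\D(\Z)$ then extends to a
colimit-preserving tensor functor on $\DM(G)$. The underlying complex of
$\Phi^H=\Phi^{G/H}$ is this extension of $X \mapsto \Z[X^H]$, so $\Phi^H$
is tensor. The functors $\Phi^H$ are jointly conservative: apply
Corollary~\ref{top} to a minimal $H$ with $M(G/H) \neq 0$.

\begin{prop}
There is a tensor functor $h$ from finite $G$-spectra to $\DM(G)$ such
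that $\Phi^Hh(X)$ computes the homology of $\Phi^HX$. If $X^K=0$ for all
$K$ containing no conjugate of $H$, then $h(X) \in \DM_H(G)$.
\end{prop}

\begin{proof}
Pointed $G$-spaces are pointed presheaves on $O_G$, so $X_+ \mapsto P_X$
extends to a colimit-preserving tensor functor $h$ on them. The object
$\Phi^Hh(X)$ is the reduced chain complex of $X^H$, since this holds for
finite $G$-sets. Finite $G$-sets are self-dual in $\Q$, so $h(S^V)$ is
dualizable for each representation sphere $S^V$. Every $\Phi^H$ sends it
to a shift of $\Z$, so its evaluation map is invertible, and $h(S^V)$ is
an invertible object. Finite $G$-spectra are obtained from finite pointed
$G$-CW complexes by universally inverting the $S^V$ (see \cite{Ro} for
the construction). Hence $h$ extends to them, and so does the formula for
$\Phi^Hh$.

Under the last assumption, $X$ restricts to $0$ on each such $K$, so
$\Phi^Kh(X)=0$. If $h(X)(G/K)$ were non-zero for some such $K$, a minimal
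one would contradict Corollary~\ref{top}.
\end{proof}

\end{document}
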